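\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{para}[equation]{}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ot}{\otimes}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fs}{\mathfrak{s}}
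\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ToE}[1]{\textup{(ToE#1)}}
\newcommand{\SMk}{\textup{(SM$_k$)}}

\begin{document}

\title[No ``Theory of Everything'' inside a reductive group]{There is no ``Theory of Everything'' inside any reductive Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distler and Garibaldi showed that embedding the Lorentz group and a compact gauge group in a real or complex form of $\E_8$ never produces chiral fermions, provided that no fields of higher spin occur. We prove this for every reductive Lie group, with no hypothesis on spins, and we determine exactly which Levi factors allow it to fail in a non-reductive group. We then let the fermions lie in an arbitrary finite-dimensional representation. We classify the simple groups that yield chiral fermions and, for each $k$, those that yield $k$ generations of the Standard Model without higher spins. No exceptional group yields the Standard Model, even if higher spins are allowed.
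\end{abstract}

\maketitle

\section{Introduction}

In response to Lisi's proposal \cite{Lisi} to unify gravity and the Standard Model in $\E_8$, Distler and Garibaldi \cite{DG} proved that a large class of such models has no chiral fermions. Their theorem concerns one type of group and one representation, and it assumes a bound on the spins that occur. In this paper we remove these three restrictions and find the exact boundary of the resulting no-go theorem.

We use the framework of \cite{DG}. Let $E$ be a real Lie group with subgroups $\SL(2,\C)$ and $G$ such that
\[
\text{$G$ is compact and connected, and commutes with $\SL(2,\C)$.} \tag{ToE1}
\]
The complexification of $\fsl(2,\C)$ is $\fsl_2\times\fsl_2$, so a finite-dimensional complex representation $X$ of $\SL(2,\C)\times G$ can be written as
\begin{equation}\label{decomp}
X=\bigoplus_{m,n\ge1} m\ot n\ot V_{m,n}(X).
\end{equation}
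Here $m\ot n$ is the tensor product of the irreducible representations of the two copies of $\fsl_2$ of dimensions $m$ and $n$, and $V_{m,n}(X)$ is a representation of $G$. For a real representation $U$ we put $V_{m,n}(U):=V_{m,n}(U\ot\C)$. Consider the conditions
\begin{gather*}
\text{$V_{m,n}(U)=0$ whenever $m+n>4$,} \tag{ToE2}\\
\text{$V_{2,1}(U)$ is not isomorphic to its complex conjugate.} \tag{ToE3}
\end{gather*}
The first excludes higher spins, and the second says that the fermions are chiral.

\begin{defn}
A \emph{model} in $E$ consists of subgroups $\SL(2,\C)$ and $G$ satisfying \ToE1, together with a finite-dimensional real representation $U$ of $E$. A \emph{model for} a Lie algebra $\fe$ is a model in some group with Lie algebra $\fe$. As in \cite{DG}, the group $\SL(2,\C)\cdot G$ is a \emph{ToE subgroup} if \ToE2 and \ToE3 hold for $U=\Lie(E)$.
\end{defn}

The main theorem of \cite{DG} states that the real forms of $\E_8$ and the complex $\E_8$ have no ToE subgroups. Our first result contains it.

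\begin{thm}\label{MT}
Let $E$ be a real Lie group with reductive Lie algebra, and let $G$ be a compact subgroup, connected or not, that commutes with a subgroup $\SL(2,\C)$. Then $V_{m,n}(\Lie(E))$ has a real structure if $m+n$ is even and a quaternionic structure if $m+n$ is odd. In particular, \ToE3 fails for $\Lie(E)$, whether or not \ToE2 holds.
\end{thm}

This does not extend to all Lie groups, and the next theorem says exactly how far it does extend. Call a real simple Lie algebra \emph{inner} if it has a compact Cartan subalgebra, and \emph{outer} otherwise. The outer ones are the complex simple Lie algebras together with
\[
\fsl(N,\R)\ (N\ge3),\quad \fsl(N,\HH)\ (N\ge 2),\quad \fso(p,q)\ (\text{$p,q$ odd}),\quad \fe_{6(6)},\quad \fe_{6(-26)}.
\]

\begin{thm}\label{Levi}
For a real semisimple Lie algebra $\fs$, the following are equivalent:
\begin{enumerate}
\item Some real Lie group with Levi factor $\fs$ has a ToE subgroup.
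\item Some real Lie group with Levi factor $\fs$ has a model satisfying \ToE3.
\item $\fs$ has an outer simple ideal that is not isomorphic to $\fsl(3,\R)$.
\end{enumerate}
\end{thm}

For example, no enlargement of a real form of $\E_8$ by a solvable radical produces chiral fermions, in any representation. For simple groups and arbitrary representations we have:

\begin{thm}\label{simple}
For a real simple Lie algebra $\fe$, the following are equivalent:
\begin{enumerate}
\item Some model for $\fe$ satisfies \ToE2 and \ToE3.
\item Some model for $\fe$ satisfies \ToE3.
\item $\fe$ is outer, of type $\A_r$ $(r\ge2)$, $\D_r$ $(r\ge5$ odd$)$ or $\E_6$, and is not isomorphic to $\fsl(3,\R)$.
\end{enumerate}
\end{thm}

Chirality is only a necessary condition for a realistic theory. Write $G_\SM$ for the gauge group of the Standard Model and $R_0$ for the $15$-dimensional representation that describes one generation (see \ref{gen}). For $k\ge1$, consider the condition
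\[
\parbox{3.9in}{$\Lie(G)\simeq\Lie(G_\SM)$, and $V_{2,1}(U)$ is the direct sum of $k$ copies of $R_0$ and a self-conjugate representation.} \tag{SM$_k$}
\]
Our last result settles which simple groups can meet it.

\begin{thm}\label{SMthm}
Let $\fe$ be a real simple Lie algebra and let $k\ge1$. There is a model for $\fe$ satisfying \ToE2 and \SMk\ if and only if $\fe$ and $k$ appear in the following table.
\begin{equation}\label{table}
\begin{array}{ll}
\fe & k\\ \hline
\fsl(N,\C),\ N\ge7 & \text{any}\\
\fsl(N,\R),\ N\ge60 & \text{any}\\
\fsl(N,\HH),\ N\ge30 & \text{even}\\
\fso(11,3),\ \fso(7,7),\ \fso(14,\C) & \text{any}\\
\fso(13,1),\ \fso(9,5) & \text{even}\\
\fso(18,\C) & \text{divisible by $4$}
\end{array}
\end{equation}
If $\fe$ is of exceptional type, then no model for $\fe$ satisfies \SMk, whether or not \ToE2 holds.
\end{thm}

\subsection*{Notation}
Groups and Lie algebras are real; a complex one is viewed as real by restriction of scalars and keeps its Cartan type. The symbols $\fsl_n$ and $\fso_n$ denote complex Lie algebras. Representations are finite-dimensional. For a complex representation $X$, we write $X^*$ for the dual, $\overline X$ for the conjugate, $[X]$ for the character, and $X_\R$ for the underlying real representation, so that $X_\R\ot\C=X\oplus\overline X$. For semisimple $\fe$, let $E(\fe)$ be the connected subgroup with Lie algebra $\fe$ in the simply connected complex group with Lie algebra $\fe\ot\C$. Every representation of $\fe$ is a representation of $E(\fe)$.

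\begin{para}\textbf{Strategy.}
Theorem \ref{MT} follows in a few lines from the invariance of the Killing form, without any classification of embeddings. It is proved in \S\ref{red.sec} together with the negative parts of Theorems \ref{Levi} and \ref{simple}. Their positive parts come from a single construction in \S\ref{outer.sec}. Most of the work goes into Theorem \ref{SMthm}. The character of a generation minus an anti-generation is a product of five primes in a ring of Laurent polynomials (\S\ref{char.sec}). This factorization controls the classical types (\S\S\ref{A.sec}, \ref{D.sec}). For the complex $\E_6$, its lowest-order term determines the embedding of $G_\SM$, which is then excluded by evaluating a character at two elements (\S\ref{E.sec}).
\end{para}

\section{Physics background}

We recall only what we need; the physical meaning of \ToE1--\ToE3 is explained in \cite[\S\S2, 3]{DG}.

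\begin{para}\textbf{Chirality.}\label{chir}
A representation $V$ of a compact group $G$ satisfies $\overline V\simeq V^*$. It is \emph{self-conjugate} if $V\simeq\overline V$. This happens exactly when $V$ is the sum of a representation with a real structure and one with a quaternionic structure, so the definition agrees with that in \cite{DG}. Moreover, $V$ has a real (resp.\ quaternionic) structure if and only if it has a nondegenerate invariant symmetric (resp.\ skew-symmetric) bilinear form \cite[II.6.4]{BtD}.

Each $m\ot n$ is self-dual and has conjugate $n\ot m$. Hence
\begin{equation}\label{dual}
V_{m,n}(X^*)\simeq V_{m,n}(X)^*\quad\text{and}\quad V_{m,n}(\overline X)\simeq V_{n,m}(X)^*.
\end{equation}
Define the \emph{chirality} of $X$ to be the virtual character
\[
\chi(X):=[V_{2,1}(X)]-[V_{2,1}(X)^*]
\]
of $G$. It is the coefficient of $2\ot1$ in $[X]-[X^*]$. It is additive, and $\chi(X^*)=-\chi(X)$. For real $U$ we put $\chi(U):=\chi(U\ot\C)$. Then \ToE3 says that $\chi(U)\ne0$.
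\end{para}

\begin{para}\textbf{Spin.}\label{level}
Let $h$ be the standard semisimple element of the diagonal $\fsl_2$ in $\fsl_2\times\fsl_2$; this diagonal is the complexification of the rotation subalgebra $\fsu(2)$. The \emph{level} $\ell(X)$ is the largest eigenvalue of $h$ on $X$. We have $\ell(m\ot n)=m+n-2$, so \ToE2 says that $\ell(U\ot\C)\le2$. Duals and conjugates have the same level. If all eigenvalues of $h$ on $X$ are even, then $V_{2,1}(X)=0$.

Suppose $\Lie(E)=\fe$ is simple, and choose a Cartan subalgebra and positive roots of $\fe\ot\C$ so that $h$ is dominant. The irreducible representation with highest weight $\lambda$ has level $\lambda(h)$. Thus the level is additive in $\lambda$. It is at least $1$ for $\lambda\ne0$, because nontrivial representations of $\fe$ are faithful.
\end{para}

\begin{para}\textbf{Generations.}\label{gen}
The group $G_\SM$ is the subgroup $\mathrm{S}(\UU(3)\times\UU(2))$ of $\SU(5)$. If $W$ is the defining representation of $\SU(5)$, then one generation is $R_0=\wedge^2W\oplus W^*$. As representations of $G_\SM$, the spaces $R_0$ and $R_0^*$ have no common constituent. Therefore the decomposition required in \SMk\ exists if and only if
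\begin{equation}\label{SMeq}
\chi(U)=k\Delta,\quad\text{where }\Delta:=[R_0]-[R_0^*].
\end{equation}
\end{para}

\section{Earlier proposals and no-go results}

The closest earlier result is \cite[Th.~10.1]{DG}, which for $\E_8$ and $U=\Lie(E)$ replaces \ToE2 by the weaker assumption that $m,n\le3$. It is proved by listing the possible embeddings of $\SL(2,\C)$; an early form of the $\E_8$ statement is in \cite{Distler}. The mirror fermions it predicts are acknowledged in \cite{Lisi2}, and its hypotheses of connectedness and compactness and its definition of chirality are questioned in \cite{Wilson}. We keep the definition of chirality from \cite{DG}. The principle behind Theorem \ref{MT}, that self-dual representations cannot give chiral fermions, is standard in grand unification \cite{Slansky}. We have not found it applied to the multiplicity spaces in \eqref{decomp}.

Models with fermions outside the adjoint representation are surveyed in \cite{KP}. The four real orthogonal entries of \eqref{table} are known examples. Percacci \cite{Percacci} proposed $\fso(13,1)$, Maraner \cite{Maraner} listed all four signatures, Nesti and Percacci \cite{NP} obtained one chiral generation from $\fso(11,3)$, and Krasnov \cite{Krasnov} studied $\fso(7,7)$. The paper \cite{NP} also observes that the half-spin representation of $\fso(13,1)$ gives an even number of generations, and that larger pseudo-orthogonal groups lead to mirror families in its approach. Unification in complex special linear groups is discussed in \cite{Chk}. These works treat particular embeddings and representations. What Theorem \ref{SMthm} adds is the complete list, over all simple groups, all embeddings and all representations.

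\section{No Theory of Everything in a reductive group}\label{red.sec}

\begin{proof}[Proof of Theorem \ref{MT}]
The Lie algebra of $E$ is the direct sum of its center and its derived algebra, and both are stable under $E$. The Killing form of the derived algebra is nondegenerate and invariant under all automorphisms. The center has a $G$-invariant inner product, and $\SL(2,\C)$ acts trivially on it. So $\Lie(E)\ot\C$ has a nondegenerate symmetric bilinear form invariant under $\SL(2,\C)\times G$.

The representations $m\ot n$ are self-dual and pairwise non-isomorphic. Hence the summands in \eqref{decomp} are mutually orthogonal, and the form is nondegenerate on each of them. Up to a scalar, $m\ot n$ has a unique invariant bilinear form $b_{m,n}$, and its symmetry sign is $(-1)^{m+n}$. By Schur's lemma, the form on $m\ot n\ot V_{m,n}$ is $b_{m,n}\ot b$ for a nondegenerate $G$-invariant form $b$ on $V_{m,n}$. As the product is symmetric, $b$ also has sign $(-1)^{m+n}$. Now apply \ref{chir}.
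\end{proof}

\begin{rmk}
If $E$ is semisimple, the form $b$ is invariant under the whole centralizer of $\SL(2,\C)$. Compactness is used only to pass from self-dual to self-conjugate, and for that step it is needed. Indeed, for the subgroup $\Spin(11,1)$ of $\E_{8(-24)}$, the space $V_{2,1}$ is a half-spin representation whose conjugate is the other one \cite[proof of Prop.~7.1]{DG}.
\end{rmk}

One might regard only a subrepresentation of $V_{2,1}$ as physical. For real forms of $\E_8$, three generations are excluded even then by the dimension count in \cite[\S3]{DG}. Theorem \ref{MT} gives the optimal bound, and covers the complex $\E_8$ as well.

\begin{cor}
Suppose that \ToE1 holds, that $\Lie(G)\simeq\Lie(G_\SM)$, and that $V_{2,1}(\Lie(E))$ contains $k$ copies of $R_0$. Then $k\le1$ if $E$ is a real form of $\E_8$, and $k\le2$ if $E$ is the complex $\E_8$. Both bounds are attained.
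\end{cor}

\begin{proof}
By Theorem \ref{MT}, $V_{2,1}$ also contains $k$ copies of $R_0^*$. So the $-1$-eigenspace of $-1\in\SL(2,\C)$ on $\Lie(E)$ has dimension at least $4\cdot30k$. The $-1$-eigenspace of an involution of $\fe_8$ has dimension $112$ or $128$, so $120k$ is at most $128$ in the real case and $256$ in the complex case. For equality, restrict the representations $32$ of $\Spin(11)$ and $64$ of $\Spin(13)$ from \cite[(1.5)]{DG} to $G_\SM\subset\Spin(10)$.
\end{proof}

\begin{prop}\label{inner}
Let $E$ be a real Lie group such that every simple ideal of its Levi factor is inner or isomorphic to $\fsl(3,\R)$. Then, for every model in $E$, all the $V_{m,n}(U)$ are self-conjugate.
\end{prop}

\begin{proof}
We may assume that $E$ is connected. As a representation of $\SL(2,\C)\times G$, the space $U\ot\C$ is completely reducible, so it is the direct sum of its composition factors $X$ with respect to $E$. We show that $\overline X\simeq X^*$ as representations of $\fsl(2,\C)\oplus\Lie(G)$. Since $U\ot\C$ is isomorphic to its conjugate, it is then self-dual, and \eqref{dual} finishes the proof.

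By \cite[Prop.~9.17]{FH}, we have $X=\psi\ot\bigotimes_iX_i$, where $\psi$ is a one-dimensional representation of $\Lie(E)$ and $X_i$ is a representation of the $i$-th simple ideal $\fs_i$ of the quotient of $\Lie(E)$ by its radical. We treat each factor. The character $\psi$ vanishes on $\fsl(2,\C)$. It is imaginary on $\Lie(G)$, because $(\dim X)\psi$ is the trace on $X$ and $G$ is compact. If $\fs_i$ is inner, the weights of $X_i$ are imaginary on a compact Cartan subalgebra, so $\overline{X_i}\simeq X_i^*$ as representations of $\fs_i$. If $\fs_i=\fsl(3,\R)$, then $\fsl(2,\C)$ maps to zero in $\fs_i$, since $\fsl_2\times\fsl_2$ has no faithful $3$-dimensional representation. The image of $\Lie(G)$ generates a compact subgroup of $E(\fs_i)$, and on that subgroup $\overline{X_i}\simeq X_i^*$.
\end{proof}

\section{Copies of $\SL(2,\C)$ in an outer form}\label{outer.sec}

\begin{prop}\label{construct}
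Let $\fs$ be an outer simple Lie algebra other than $\fsl(3,\R)$. There are subgroups $\SL(2,\C)$ and $G$ of $E(\fs)$ satisfying \ToE1, and a complex representation $X$ of $\fs$, such that:
\begin{enumerate}
\item $\fs\ot\C$ and $X$ have level at most $2$;
\item $V_{2,1}(X)\not\simeq V_{1,2}(X)$;
\item $\chi(X_\R)\ne0$ if $\fs$ has type $\A_r$ $(r\ge2)$, $\D_r$ $(r$ odd$)$ or $\E_6$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a Cartan involution $\theta$ and a maximally compact $\theta$-stable Cartan subalgebra, with compact part $\ft$. There is a $\theta$-stable system of positive roots of $\fs\ot\C$, and complex conjugation sends a root $\beta$ to $-\theta\beta$ \cite[\S\S VI.6, VI.8]{Knapp}. As $\fs$ is outer, $\theta$ permutes the simple roots nontrivially. We choose a long simple root $\alpha$, with fundamental weight $\omega$, as follows.

If $\fs$ is not complex, it has type $\A_r$ $(r\ge3)$, $\D_r$ or $\E_6$, and we take an end vertex of the Dynkin diagram that is moved by $\theta$. Then $\omega$ is minuscule. If $\fs$ is complex, then $\theta$ swaps the two components of the diagram, and we take $\alpha$ in one component so that $\omega$ pairs to at most $2$ with the coroot of the highest root. In types $\A$, $\D$, $\E_6$ we take an end vertex with $\omega$ minuscule, moved by a symmetry of the component if there is one. In type $\mathrm{C}$ (including $\mathrm{B}_2$) we take the long simple root. In the other types we take the vertex for which $\omega$ is the highest root.

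In every case $\alpha$ and $\theta\alpha$ are distinct and not adjacent. They generate a subalgebra $\fsl_2\times\fsl_2$ whose factors are swapped by conjugation, and so define a homomorphism $\SL(2,\C)\to E(\fs)$ with $h=\alpha^\vee+\theta\alpha^\vee$. Let $G$ be the identity component of the kernel of $\alpha$ on the compact torus $\exp\ft$. Since $\alpha$ and $\theta\alpha$ agree on $\ft$, the group $G$ commutes with $\SL(2,\C)$, and
\begin{equation}\label{tsum}
\ft\ot\C=(\Lie(G)\ot\C)\oplus\C h.
\end{equation}
Let $X$ be irreducible with highest weight $\omega$. Its highest weight vector generates a copy of $2\ot1$. So $\SL(2,\C)$ embeds in $E(\fs)$, and $\omega|_G$ is a weight of $V_{2,1}(X)$.

Because $\alpha$ is long, every root $\beta\ne\alpha$ has $\langle\beta,\alpha^\vee\rangle\le1$, and likewise for $\theta\alpha$. As $\alpha$ is orthogonal to $\theta\alpha$, we get $\beta(h)\le2$ for all roots $\beta$. If $\fs$ is not complex, then $\alpha^\vee$ and $\theta\alpha^\vee$ are each at most $1$ on the weights of $X$. If $\fs$ is complex, then $\alpha^\vee$ is at most $2$ on them and $\theta\alpha^\vee$ is zero. This proves (1).

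Let $Y$ be $X$ or $X^*$, with highest weight $\lambda$. Suppose that $\omega|_G$ is a weight of $V_{2,1}(Y)$ or of $V_{1,2}(Y)$. Then $Y$ has a weight $\mu$ with $\mu|_G=\omega|_G$ and
\[
(\langle\mu,\alpha^\vee\rangle,\langle\mu,\theta\alpha^\vee\rangle)=(1,0)\quad\text{or}\quad(0,1),
\]
respectively. By \eqref{tsum}, $\mu$ and $\omega$ agree on $\ft$. The sum of the positive coroots is fixed by $\theta$, so it lies in $\ft\ot\C$ and takes the same value on $\mu$ and $\omega$. It also takes the same value on $\omega$ and $\lambda$. Hence $\mu=\lambda$.

For $Y=X$, this shows that $\omega|_G$ is not a weight of $V_{1,2}(X)$, proving (2). In the types listed in (3), the highest weight of $X^*$ is a fundamental weight other than $\omega$, so $\omega|_G$ is not a weight of $V_{2,1}(X^*)$ either. It is therefore a weight of $V_{2,1}(X_\R)$ but not of
$V_{2,1}(X_\R)^*=V_{2,1}(X^*)\oplus V_{1,2}(X)$. This proves (3).
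\end{proof}

\begin{proof}[Proof of Theorem \ref{Levi}]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{inner}. Suppose that $\fs=\fs_1\oplus\fs_2$ with $\fs_1$ as in (3), and take $G$ and $X$ for $\fs_1$ from Proposition \ref{construct}. Put
\[
E:=E(\fs_2)\times\bigl((E(\fs_1)\times\UU(1))\ltimes X\bigr),
\]
where $\UU(1)$ acts on $X$ by scalars, and use the gauge group $G\times\UU(1)$. Then \ToE1 and \ToE2 hold for $\Lie(E)$. The parts of $V_{2,1}(\Lie(E))$ on which $\UU(1)$ has weight $1$ and $-1$ are $V_{2,1}(X)$ and $V_{1,2}(X)^*$. These are not dual to each other, so \ToE3 holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Clearly (1) implies (2), and (3) implies (1) by Proposition \ref{construct} with $U=X_\R$. Assume (2). By Proposition \ref{inner}, $\fe$ is outer and is not $\fsl(3,\R)$. If its type is not listed in (3), then $-1$ belongs to the Weyl group of $\fe\ot\C$. In that case every representation is self-dual and $\chi(U)=0$, a contradiction.
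\end{proof}

\section{The character of a generation}\label{char.sec}

We turn to Theorem \ref{SMthm}. Since \SMk\ implies \ToE3, only the algebras in Theorem \ref{simple}(3) need to be considered. Replacing $U$ by $U^*$ changes the sign of $\chi(U)$ and preserves \ToE2, so from now on we allow $k$ in \eqref{SMeq} to be any nonzero integer. By taking direct sums, it suffices in each existence statement to realize the smallest $|k|$.

We may assume that $E=E(\fe)$. Indeed, $E(\fe)$ is a finite cover of the adjoint group, so $\Lie(G)$ generates a compact subgroup of it. The simply connected group $\SL(2,\C)$ also maps to $E(\fe)$, and the map is injective because $V_{2,1}(U)\ne0$. We freely replace $G$ by a finite cover of the form $\SU(3)\times\SU(2)\times\UU(1)$, large enough to act on all the representations considered.

Let $\Lambda$ be the character lattice of a maximal torus of $G$. Virtual characters of $G$ lie in the Laurent polynomial ring $\Q[\Lambda]$, which is a unique factorization domain with involution $(e^\mu)^*=e^{-\mu}$. The weights of $W$ are
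\begin{equation}\label{weights}
x_i=u_i-2z\quad(i=1,2,3),\qquad x_4=3z+v,\qquad x_5=3z-v,
\end{equation}
where the $u_i$ and $\pm v$ are the weights of the defining representations of $\SU(3)$ and $\SU(2)$, and $z$ is a coordinate on the center. Since $W^*\simeq\wedge^4W$, we have the familiar identity
\begin{equation}\label{product}
\Delta=\sum_{j=0}^5(-1)^j[\wedge^jW]=\prod_{i=1}^5(1-e^{x_i})=-\Delta_3\Delta_2,
\end{equation}
where
\[
\Delta_3:=\prod_{i=1}^3(e^{x_i/2}-e^{-x_i/2}),\qquad
\Delta_2:=\prod_{i=4}^5(e^{x_i/2}-e^{-x_i/2})=e^{3z}+e^{-3z}-e^v-e^{-v}.
\]
Each $x_i$ pairs to $1$ with some coroot, so it is part of a basis of $\Lambda$. The five factors $1-e^{x_i}$ are therefore prime, and no two are associates.

\begin{lem}\label{divisor}
Let $f$ be a virtual character of $G$ that divides $\Delta$ in $\Q[\Lambda]$. If $f^*=f$, then $f$ is a rational multiple of $1$ or $\Delta_2$. If $f^*=-f$, then $f$ is a rational multiple of $\Delta_3$ or $\Delta$.
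\end{lem}

\begin{proof}
The set of prime factors of $f$ is stable under the Weyl group, which permutes $\{x_1,x_2,x_3\}$ and $\{x_4,x_5\}$ transitively. So $f=ce^\mu f_0$ with $c\in\Q^\times$ and $f_0\in\{1,\Delta_2,\Delta_3,\Delta\}$. We have $f_0^*=f_0$ for the first two and $f_0^*=-f_0$ for the last two. Hence $f^*=\pm f$ forces $\mu=0$, and the sign determines which pair $f_0$ belongs to.
\end{proof}

\section{No Standard Model in an exceptional group}\label{E.sec}

By Theorem \ref{simple}, the last sentence of Theorem \ref{SMthm} reduces to the following statement, in which \ToE2 is not assumed.

\begin{prop}\label{E6}
No model for $\fe_{6(6)}$, $\fe_{6(-26)}$ or the complex $\fe_6$ satisfies \SMk.
\end{prop}

\begin{proof}
The subgroups $\SU(2)\subset\SL(2,\C)$ and $G$ generate a compact group of rank $5$. The maximal compact subgroups of the two real forms have rank $4$, so these forms are excluded. Suppose that $E$ is the simply connected complex $\E_6$ and that $\chi(U)=k\Delta$.

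\smallskip
\emph{Step 1: the embedding of $\SL(2,\C)$.}
Let $\fd\simeq\fsl_2$ be the complex span of the rotation subalgebra in $\fe_6$. It commutes with the complex span of $\Lie(G)$, which is $\fsl_3\oplus\fsl_2\oplus\C$ because $G$ is compact. Thus $\fd$ centralizes a torus of rank $4$, and so lies in a Levi subalgebra of semisimple rank at most $2$. It follows that $\fd$ is a root $\fsl_2$, the diagonal in a Levi subalgebra of type $\A_1\times\A_1$, or the principal $\fsl_2$ in one of type $\A_2$.

In the third case $h$ is twice a coroot, so $V_{2,1}(U)=0$. In the second case the centralizer of $\fd$ is $\fso_7\oplus\C$ \cite[\S13.1]{Carter}. This does not contain $\fsl_3\oplus\fsl_2$, because an $\fsl_3$ in $\fso_7$ acts on $\C^7$ as $3\oplus3^*\oplus1$ and has abelian centralizer. So $\fd$ is a root $\fsl_2$ and has Dynkin index $1$.

The inclusion of $\fsl(2,\C)$ extends complex-linearly to a map $\fsl_2\times\fsl_2\to\fe_6$ that sends the diagonal onto $\fd$. The index of $\fd$ is the sum of the indices of the two factors, so one factor maps to zero. Hence $\SL(2,\C)$ is a root subgroup, and the identity component of its centralizer is $\SL(F)$ with $F=\C^6$. After conjugating, $G$ lies in $\SU(6)$.

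The faithful $27$-dimensional representation of $E$ restricts to $(2\ot F)\oplus(1\ot\wedge^4F)$ or its dual. So the elements $-1$ of $\SL(2,\C)$ and of $\SL(F)$ coincide in $E$, and $-1\in\SU(6)$ acts as $-1$ on $V_{2,1}(U)$. Therefore $\chi(U)$ is the restriction of a virtual character $f$ of $\SU(6)$ with
\begin{equation}\label{odd}
f(g^{-1})=-f(g)\quad\text{and}\quad f(-g)=-f(g).
\end{equation}

\smallskip
\emph{Step 2: the embedding of $G$.}
The algebra $\Lie(G)$ acts faithfully on $F$, with trace zero. Its summand $\fsu(2)$ has an even-dimensional constituent in $F$, since otherwise it would have none in any representation of $\SU(6)$, whereas $R_0$ contains doublets. Also $F$ is not the tensor product of a triplet and a doublet, as the center of $\Lie(G)$ would then act trivially. So $F$ is the sum of a triplet, a doublet and a line. Replacing $F$ by $F^*$ if necessary, its weights are
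\[
u_i+az,\quad bz\pm v,\quad cz,\qquad\text{with }3a+2b+c=0.
\]

Write $\sigma_j$ for the $j$-th elementary symmetric polynomial. By \eqref{odd}, $f(\exp\xi)$ is an odd symmetric function of the eigenvalues of the traceless matrix $\xi$, so
\[
f(\exp\xi)=\kappa\sigma_3+\kappa'\sigma_2\sigma_3+\kappa''\sigma_5+(\text{terms of degree}\ge7).
\]
By \eqref{product}, the expansion of $k\Delta$ begins with $-kx_1\cdots x_5$. On the subspace $z=v=0$, both $\Delta$ and $\sigma_5$ vanish but $\sigma_2$ and $\sigma_3$ do not. Hence $\kappa=\kappa'=0$, and $\kappa''\sigma_5$, evaluated on the weights of $F$, equals $-kx_1\cdots x_5$.

Now $\sigma_5$ of the weights of $F$ is the coefficient of $T^5$ in
\[
\bigl((1+azT)^3+\sigma_2(u)T^2(1+azT)+\sigma_3(u)T^3\bigr)\bigl((1+bzT)^2-v^2T^2\bigr)(1+czT),
\]
while
\[
x_1\cdots x_5=\bigl(\sigma_3(u)-2z\sigma_2(u)-8z^3\bigr)(9z^2-v^2).
\]
The coefficient of $\sigma_3(u)v^2$ is $-1$ in both, so the two are equal. Comparing the coefficients of $\sigma_2(u)zv^2$, $z^3v^2$ and $\sigma_3(u)z^2$ gives
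\[
a+c=-2,\qquad a^3+3a^2c=-8,\qquad b^2+2bc=9.
\]
The first two equations give $0=c^2(3a+c)=-2bc^2$, and the third gives $b\ne0$. So $c=0$, $a=-2$ and $b=3$. That is, $F=W\oplus\C$.

\smallskip
\emph{Step 3: the contradiction.}
By Step 2 and \eqref{product},
\[
f(\diag(w_1,\dots,w_5,1))=k\prod_{i=1}^5(1-w_i)
\]
for all unit complex numbers $w_i$ with product $1$. Take $\zeta=e^{\pi i/4}$ and $g=\diag(\zeta,\zeta,\zeta,\zeta,-1,1)$. Both $g$ and $-g$ have $1$ as an eigenvalue, so
\[
f(g)+f(-g)=2k\bigl((1-\zeta)^4+(1+\zeta)^4\bigr)=24ki\ne0.
\]
This contradicts \eqref{odd}.
\end{proof}

\section{The Standard Model in type $\A$}\label{A.sec}

\begin{prop}\label{Acomplex}
A model for $\fsl(N,\C)$ satisfying \ToE2 and \SMk\ exists if and only if $N\ge7$.
\end{prop}

\begin{proof}
The algebra $\fsl(2,\C)\oplus\fsu(3)\oplus\fsu(2)$ must act faithfully on $\C^N$. Each irreducible constituent is a tensor product, and a product of integers $\ge2$ is at least their sum. So $N\ge2+3+2$.

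Conversely, let $\SL(2,\C)\times G_\SM$ act on $\C^N$ as $(2\ot1)\oplus Z$, where $Z=W\oplus\C^{N-7}$. The representation $\wedge^{j+1}\C^N$ has level at most $1$, and $V_{2,1}((\wedge^{j+1}\C^N)_\R)=\wedge^jZ$. The identity
\[
\sum_j[\wedge^jW]T^j=(1+T)^{7-N}\sum_j[\wedge^jZ]T^j
\]
shows that $[R_0]$ is an integer combination of the $[\wedge^jZ]$. So $\Delta$ is an integer combination of the $\chi((\wedge^{j+1}\C^N)_\R)$. Negative coefficients are realized by dual representations.
\end{proof}

\begin{prop}\label{Areal}
A model satisfying \ToE2 and \SMk\ exists for $\fsl(N,\R)$ if and only if $N\ge60$, and for $\fsl(N,\HH)$ if and only if $N\ge30$ and $k$ is even.
\end{prop}

\begin{proof}
The representation $2\ot1\ot R_0$ maps $\SL(2,\C)\times G_\SM$ to $\SL(30,\C)$, which lies in both $\SL(60,\R)$ and $\SL(30,\HH)$. The representations $\R^N$ and $\HH^N$ then have level $1$ and give one and two generations, respectively.

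For the converse, let $X$ be the defining representation of $\fe\ot\C=\fsl_d$, where $d=N$ or $2N$. Put $A:=V_{2,1}(X)$ and $B:=V_{1,1}(X)$. Since $\overline X\simeq X$, we have $V_{1,2}(X)\simeq A^*$ and $B\simeq B^*$ by \eqref{dual}. Let $h_1\ge\dots\ge h_d$ be the eigenvalues of $h$ on $X$; they are symmetric about $0$. The fundamental representations have levels
\[
\ell(\wedge^jX)=\ell(\wedge^{d-j}X)=h_1+\dots+h_j\ge h_1.
\]
So \ToE2 forces $\ell(X)\le2$. Moreover $A\ne0$, since otherwise $h$ would have only even eigenvalues on $X$, and hence on $U\ot\C$. We claim that
\begin{equation}\label{Afactor}
\chi(U)=f\,\chi(X),\qquad f=c+c'[B],
\end{equation}
where $c$ is the multiplicity of $X$ minus that of $X^*$ in $U\ot\C$, and $c'\in\Z$.

Suppose first that $\ell(X)=2$. Then $h_2\ge1$, and the only nontrivial irreducible representations of level at most $2$ are $X$ and $X^*$. So \eqref{Afactor} holds with $c'=0$.

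Suppose next that $\ell(X)=1$, so that $X=(2\ot1\ot A)\oplus(1\ot2\ot A^*)\oplus B$. If $\dim A=1$, then $X$ is self-dual as a representation of $\SL(2,\C)\times\SU(3)\times\SU(2)$. The same then holds for every representation of $\fsl_d$, as the $\wedge^jX$ generate the representation ring. So $\chi(U)$ vanishes on $\SU(3)\times\SU(2)$, but $\Delta$ does not, by \eqref{weights} and \eqref{product}. Hence $\dim A\ge2$ and $h_1=\dots=h_4=1$. The nontrivial irreducible representations of level at most $2$ are now $X$, $\wedge^2X$, $S^2X$, their duals, and the adjoint representation. We have $V_{2,1}(\wedge^2X)\simeq V_{2,1}(S^2X)\simeq A\ot B$, and \eqref{Afactor} follows.

By Lemma \ref{divisor}, $f$ is a multiple of $1$ or of $\Delta_2$. The coefficients of the nonzero weights in $f$ all have the sign of $c'$, while both signs occur in $\Delta_2$. So $f$ is a nonzero integer and $[A]-[A^*]=(k/f)\Delta$. It follows that $k/f$ is an integer and that $A$ contains $R_0$ or $R_0^*$. Thus $d\ge4\dim A\ge60$.

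Finally, let $\fe=\fsl(N,\HH)$. Then $X$ and $X^*$ are quaternionic, so they have even multiplicity in $U\ot\C$, and $c$ is even. Either $c'=0$, or $\dim B=2N-4\dim A$ is even. Evaluating at the identity shows that $f=c+c'\dim B$ is even, and therefore so is $k$.
\end{proof}

\section{The Standard Model in type $\D$}\label{D.sec}

In this section $r\ge5$ is odd, and $\fe$ is $\fso(2r,\C)$ or $\fso(p,q)$ with $p,q$ odd and $p+q=2r$. Let $X$ be the $2r$-dimensional vector representation and $S_\pm$ the half-spin representations, all taken complex-linear if $\fe$ is complex. Then $S_+^*\simeq S_-$. For $\fso(p,q)$, the $S_\pm$ are real if $p-q\equiv0\pmod 8$ and quaternionic if $p-q\equiv4\pmod8$ \cite{Deligne}.

Restrict to $\SL(2,\C)\times G$. If $\pm\mu_1,\dots,\pm\mu_r$ are the weights of $X$, then
\begin{equation}\label{delta}
\delta:=[S_+]-[S_-]=\pm\prod_{i=1}^r(e^{\mu_i/2}-e^{-\mu_i/2}).
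\end{equation}
The representation ring of $\fe\ot\C$ is generated by $S_\pm$ and the self-dual representations $\wedge^jX$ \cite[\S23.2]{FH}, together with their conjugates in the complex case. Duality acts trivially on these generators modulo $\delta$ and its conjugate $\overline\delta$. Therefore, for every model,
\begin{equation}\label{ideal}
[U\ot\C]-[(U\ot\C)^*]\ \text{lies in the ideal generated by $\delta$ and $\overline\delta$.}
\end{equation}
We write $t:=[2\ot1]$ and $t':=[1\ot2]$.

\begin{lem}\label{shapes}
Suppose that \ToE2 and \ToE3 hold. Then $0$ is not a weight of $X$. Write $X=X'\oplus B$ with $B=V_{1,1}(X)$. Up to interchanging the two copies of $\fsl_2$, the summand $X'$ is one of the following, where $A$ and $A'$ are symplectic representations of $G$:
\[
\begin{array}{clll}
 & X' & & \delta'\\ \hline
\textup{(a)} & 2\ot2 & & t-t'\\
\textup{(b)} & 2\ot1\ot A & \dim A=2 & t-[A]\\
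\textup{(c)} & 2\ot1\ot A & \dim A=4 & t^2-t[A]+[\wedge^2A]-2\\
\textup{(d)} & (2\ot1\ot A)\oplus(1\ot2\ot A') & \dim A=\dim A'=2 & (t-[A])(t'-[A'])\\
\textup{(e)} & (2\ot2)\oplus(2\ot1\ot A) & \dim A=2 & (t-t')(t-[A])
\end{array}
\]
Moreover $\delta=\pm\delta'\delta_B$, where $\delta_B:=\prod_{j=1}^b(e^{\beta_j/2}-e^{-\beta_j/2})$ and $\pm\beta_1,\dots,\pm\beta_b$ are the weights of $B$.
\end{lem}

\begin{proof}
If $0$ were a weight, then $\delta=\overline\delta=0$ by \eqref{delta}, and so $\chi(U)=0$ by \eqref{ideal}.

Some constituent of $U\ot\C$ is not self-dual, so its highest weight involves a half-spin fundamental weight. By \ref{level}, $\ell(S_+)=\ell(S_-)\le2$. This level is half the sum of the positive eigenvalues of $h$ on $X$, so that sum is at most $4$.

As in the proof of Theorem \ref{MT}, $V_{m,n}(X)$ is orthogonal for $m+n$ even, and symplectic, hence even-dimensional, for $m+n$ odd. One copy of $m\ot n$ contributes $1$ to the sum if $m+n=3$, and $2$ if $m+n=4$. It contributes at least $4$ if $m+n=5$, and at least $6$ if $m+n\ge6$. So, as a representation of $\SL(2,\C)$, the space $X'$ is a sum of one or two of the blocks
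\[
(2\ot1)^{\oplus2},\qquad(1\ot2)^{\oplus2},\qquad2\ot2,\qquad3\ot1,\qquad1\ot3.
\]
If there are two blocks and both are among the last three, then $h=(2,2,0,\dots,0)$ in the usual coordinates. In that case $h$ is even on every weight, and $V_{2,1}(U)=0$. So $V_{2,2}(X)$, $V_{3,1}(X)$ and $V_{1,3}(X)$ have total dimension at most $1$, and the connected group $G$ acts trivially on these orthogonal spaces. The blocks $3\ot1$ and $1\ot3$ would then give a zero weight. This leaves the five cases in the table.

The formulas for $\delta'$ follow from \eqref{delta}: four weights $\pm s\pm\gamma$ contribute the factor $(e^s+e^{-s})-(e^\gamma+e^{-\gamma})$.
\end{proof}

Interchanging the two copies of $\fsl_2$ only changes the sign of $\chi(U)$, so we may assume that $X'$ is as listed. Note that $b=r-2$ in cases (a) and (b), and $b=r-4$ in the others. In particular $b$ is odd and $\delta_B^*=-\delta_B$. Let $\delta''$ be obtained from $\delta'$ by exchanging $t$ and $t'$. Then $\overline\delta=\mp\delta''\delta_B$, and
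\begin{equation}\label{spinchi}
\chi((S_+)_\R)=\pm\phi\,\delta_B,
\end{equation}
where $\phi$ is the coefficient of $2\ot1$ in $\delta'-\delta''$. In cases (a)--(e), respectively,
\begin{equation}\label{phi}
\phi=2,\qquad1,\qquad-[A],\qquad[A]-[A'],\qquad-2[A].
\end{equation}

\begin{prop}\label{Dprop}
A model for $\fe$ satisfying \ToE2 and \SMk\ exists if and only if $\fe$ and $k$ appear in \eqref{table}.
\end{prop}

\begin{proof}
\emph{Existence.} Take $B=W\oplus W^*$, so that $\delta_B=\pm\Delta$. For $\fso(14,\C)$ use case (b), and for $\fso(18,\C)$ use case (c), with $G$ acting trivially on $A$. Then $S_+$ has level $1$ or $2$, and \eqref{spinchi} shows that $(S_+)_\R$ gives $|k|=1$ or $4$, respectively.

For the real forms use case (a). Here $B$ is the complexification of $\R^6\oplus\R^4$, and $2\ot2$ is the complexification of $\R^{3,1}$. Making each of $\R^6$ and $\R^4$ positive or negative definite gives the signatures $(13,1)$, $(9,5)$, $(7,7)$ and $(3,11)$. We have $\ell(S_+)=1$ and $\chi(S_+)=\pm\Delta$. So $(S_+)_\R$ gives $|k|=2$. In the last two signatures $S_+$ has a real form, which gives $|k|=1$.

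\smallskip
\emph{Necessity.} Suppose that \ToE2 holds and $\chi(U)=k\Delta$. The virtual character $\delta_B$ of $G$ divides both $\delta$ and $\overline\delta$, so by \eqref{ideal} it divides $k\Delta$. By Lemma \ref{divisor}, $\delta_B$ is a multiple of $\Delta_3$ or of $\Delta$. Each of its $b$ factors vanishes to order exactly one at the identity, so $b=3$ or $5$, respectively. Each factor is then associate to one of the primes $1-e^{x_i}$. Hence the weights of $B$ are $\pm x_1,\dots,\pm x_b$, and $\delta_B=\pm\Delta$ if $b=5$. It also follows that $r\in\{5,7,9\}$.

\smallskip
\emph{Case 1: $r=5$.}
Here $b=3$ and we are in case (a) or (b). The summand $\fsu(2)$ of $\Lie(G)$ acts trivially on $B$, so it must act nontrivially on $X'$. We are therefore in case (b), and $A$ has weights $\pm v$. Then $\overline X\not\simeq X$, so $\fe$ is complex.

The group $G$ maps into a maximal compact subgroup of $\Sp(A)\times\Spin(B)$, which commutes with $\SL(2,\C)$ and has the same rank $4$ as $G$. So $\chi(U)$ is invariant under the Weyl group of this subgroup, and in particular under
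\[
(x_1,x_2,x_3,v)\mapsto(-x_1,-x_2,x_3,v).
\]
This map must preserve the lowest-order term $x_1\cdots x_5$. But it sends $x_4=v-\frac12(x_1+x_2+x_3)$ to $v+\frac12(x_1+x_2-x_3)$, which is not proportional to any $x_i$. So $r\ne5$.

\smallskip
\emph{Case 2: $\fe=\fso(p,q)$ and $r>5$.}
Since $\overline X\simeq X$, we are in case (a) or (d). In case (d), the two summands of $X'$ are orthogonal and are swapped by conjugation. The quadratic form on the real points of $X'$ is then the real part of a complex quadratic form, so it has signature $(4,4)$. The real points of $B$ have signature $(p-4,q-4)$. The compact group $G$ preserves a positive definite subspace of the odd dimension $p-4$, so $0$ is a weight of $X$. This contradicts Lemma \ref{shapes}.

So we are in case (a), with $b=5$ and $p+q=14$. Here $h=(2,0,\dots,0)$, and the irreducible representation with highest weight $(\lambda_1,\dots,\lambda_7)$ has level $2\lambda_1$. If $\lambda_1$ is an integer, then $h$ has only even eigenvalues on it. By \ToE2, the only constituents contributing to $V_{2,1}(U)$ have $\lambda_1=\frac12$, that is, they are $S_\pm$. As $\chi(S_+)=-\chi(S_-)=\pm\Delta$, the number $k$ is, up to sign, the difference of their multiplicities. For $\fso(13,1)$ and $\fso(9,5)$ the $S_\pm$ are quaternionic, so both multiplicities are even.

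\smallskip
\emph{Case 3: $\fe$ is complex and $r>5$.}
For $r=7$ there is nothing to prove. For $r=9$ we have $b=5$ and we are in case (c), (d) or (e), where $\ell(S_\pm)=2$. By \ref{level}, the only irreducible representations of level at most $2$ that are not self-dual are $S_\pm$ and $\overline{S_\pm}$. Conjugate representations have equal multiplicity in $U\ot\C$. So $\chi(U)$ is an integer multiple of $\chi((S_+)_\R)$, and \eqref{spinchi} gives $k=c\phi$ for some $c\in\Z$. By \eqref{phi}, the value of $\phi$ at the identity is $-4$, $0$ or $-4$. Hence $4$ divides $k$.
\end{proof}

Theorem \ref{simple} and Propositions \ref{E6}, \ref{Acomplex}, \ref{Areal} and \ref{Dprop} together prove Theorem \ref{SMthm}.

\begin{rmk}
For the classical types, \ToE2 cannot be dropped from Theorem \ref{SMthm}. Take $\fe=\fso(19,3)$ and $X=(2\ot2)^{\oplus3}\oplus W\oplus W^*$. The half-spin representations are real, and $\delta=\pm(t-t')^3\Delta$. The coefficient of $2\ot1$ in $(t-t')^3$ is $5$, so one of them satisfies \SMk\ with $k=5$. It also contains fermions of higher spin.
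\end{rmk}

\section{Conclusion}

The failure of chirality found in \cite{DG} depends neither on $\E_8$ nor on a bound on spins: it holds in the adjoint representation of every reductive group. For the real and complex forms of $\E_8$, $\E_7$, $\mathrm{F}_4$ and $\mathrm{G}_2$ it holds in every finite-dimensional representation. Three forms of $\E_6$ do admit chiral fermions, but never those of the Standard Model. Apart from the special linear algebras in \eqref{table}, the only simple Lie algebras that give three generations without higher spins are $\fso(11,3)$, $\fso(7,7)$ and $\fso(14,\C)$. These are statements about representations only, and we make no claim that the surviving cases lead to consistent dynamical theories.

\end{document}
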